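\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand\kD{\mathcal{D}}
\newcommand\kC{\mathcal{C}}
\newcommand\kR{\mathcal{R}}
\newcommand\kF{\mathcal{F}}
\newcommand\kK{\mathcal{K}}
\newcommand\ka{\mathfrak{a}}
\newcommand\cl{\overline{\mathfrak{a}_+}}
\newcommand\eps{\varepsilon}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{rem}{Remark}[section]

\newenvironment{pf}[1]
{\par\noindent\textbf{Proof of the #1:} }
{\hfill$\square$\par\medskip}

\title{A short proof of the limit theorem for the\\
Heckman-Opdam $F_0$-process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Schapira's theorem that the normalized
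$F_0$-process converges to the intrinsic Brownian motion in a random
Weyl chamber, for every root system and every positive multiplicity.
It rests on one supermartingale and a coupling, and needs no heat
kernel asymptotics and no analysis of the jumps. We also obtain an
almost sure approximation, and the law of the limiting chamber for
every starting point. This law is uniform when the starting point
tends to the origin, but not in general, which corrects the original
statement.
\end{abstract}

\bigskip
\noindent{\bf A.M.S. Classification:} 33C67, 60F15, 60F17, 60J60,
60J75.

\section{Introduction}

A Brownian bridge of length $T$ on a symmetric space of noncompact
type converges, as $T\to\infty$, to the Doob transform of Brownian
motion by the ground spherical function. Anker, Bougerol and Jeulin
\cite{ABJ} proved that the radial part of this transform, under
diffusive scaling, tends to the intrinsic Brownian motion of the Weyl
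chamber \cite{Bia}. Schapira \cite{S1} defined its analogue for an
arbitrary root system and multiplicity $k>0$. This analogue, the
$F_0$-process, jumps between the chambers. Its scaling limit is an
intrinsic Brownian motion placed in an independent random chamber
\cite[Theorem 7.1]{S1}. That theorem is the subject of this paper.

The only proof that we know is the original one. For the radial part it
follows \cite{ABJ}, using a comparison with Bessel processes and the
convergence of the semigroups. These rely on results of \cite{S2}:
two-sided estimates of the hypergeometric functions $F_0$ and $G_0$,
obtained from Harish-Chandra series and Harnack principles, a bound
for the Euler operator, and asymptotics of the heat kernel. The passage
to the full process requires a semimartingale decomposition with
jumps, a tightness argument, and the heat kernel asymptotics again.

Our proof uses none of these results. It needs only an upper bound on
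$G_0$, which we derive from the defining equation. Let $\pi$ be the
product of the indivisible positive roots. For $a$ deep in the chamber,
the function $e^{-\rho}\pi(\cdot+a)/F_0$ is superharmonic for the
radial process, and the upper bound keeps it away from $0$. It\^o's
formula for its logarithm then shows that the drift of the radial
process differs from $\nabla\log\pi(\cdot+a)$ by a term in
$L^1(dt)+L^2(dt)$. Since $\log\pi$ is concave, the radial process
stays within $o(\sqrt t)$ of the intrinsic Brownian motion driven by
the same noise. The chamber is read off from the limit of the bounded
martingale given by $G_0/F_0$.

The statement in \cite{S1} needs a correction. It asserts a uniform
chamber for any starting point $x$, while its proof computes with the
process started at $x/\sqrt T$. From that point the chamber is indeed
uniform in the limit. From a fixed $x\ne0$ it need not be, see Remark
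\ref{remark}. Theorem \ref{main} gives the limit in both cases.

Several ingredients are borrowed. Following the maximum over a Weyl
orbit along a ray is a method of de Jeu \cite{J} and Opdam \cite{O},
also used in \cite{S2}. The estimate of Section \ref{secest} follows
from \cite[Theorem 3.2]{S2}, and our two inequalities for the weight
are essentially those of \cite[Lemma 3.5]{S2}. The proof is shorter
because we apply them to $G_0$ itself, instead of the terms of a
series. Monotonicity of the drift is the usual route to pathwise
uniqueness for these equations \cite{CL,S1}. Shifting a harmonic
function into a cone is a known device for random walks \cite{DW},
bounding the energy of a drift by a logarithm is familiar from
F\"ollmer's work \cite{F}, and the independence argument is R\'enyi's
mixing \cite{R}.

\section{Preliminaries}

We keep the notation of \cite{S1}. Thus $\kR$ is an integral root
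system, possibly non reduced, spanning a Euclidean space $\ka$. It has
positive roots $\kR^+$, reflections $r_\alpha$, Weyl group $W$ and open
positive chamber $\ka_+$. The multiplicity $k:\kR\to(0,\infty)$ is
$W$-invariant, and $k_{2\alpha}=0$ if $2\alpha\notin\kR$. We write
$\kR_0^+$ for the set of indivisible positive roots, $x^+$ for the
point of $Wx$ in $\cl$, and $s_\pm=\max(\pm s,0)$ for $s\in\R$. Put
$$\rho=\frac12\sum_{\alpha\in\kR^+}k_\alpha\alpha,\qquad
\pi(x)=\prod_{\beta\in\kR_0^+}(\beta,x),\qquad
\delta(x)=\prod_{\alpha\in\kR^+}
\Big|\sinh\frac{(\alpha,x)}2\Big|^{2k_\alpha}.$$
The polynomial $\pi$ is harmonic, and $\log\pi$ is concave on $\ka_+$.

The convex cone $\kK$ generated by $\kR^+$ contains $x^+-x$ for every
$x$. If $\xi\in\ka_+$, then $(\xi,v)/|v|$ is bounded below by a
positive constant on $\kK\setminus\{0\}$. As $\rho\in\ka_+$, we may
fix $c>0$, and then $a\in\ka_+$ far from the walls, such that
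\begin{equation}\label{choice}
(\rho,v)\ge2c|v|\quad(v\in\kK),\qquad
|\nabla\log\pi(z+a)|\le c\quad(z\in\cl).
\end{equation}
On $\ka_+$ we have
$$\nabla\log\delta^{1/2}=\rho+\eps,\qquad\text{where}\quad
\eps(z)=\sum_{\alpha\in\kR^+}
\frac{k_\alpha\,\alpha}{e^{(\alpha,z)}-1}\in\kK.$$

\subsection{The Heckman-Opdam process}

The Cherednik operators are
$$T_\xi g(x)=\partial_\xi g(x)-(\rho,\xi)g(x)+\sum_{\alpha\in\kR^+}
k_\alpha\frac{(\alpha,\xi)}{1-e^{-(\alpha,x)}}\{g(x)-g(r_\alpha x)\}.$$
By \cite{O}, the conditions $G_0(0)=1$ and $T_\xi G_0=0$ for all $\xi$
determine a unique analytic function $G_0$ on $\ka$. It is real, by
uniqueness. Its average over $W$ is $F_0$. For an orthonormal basis
$(\xi_i)$, the operator $\kD=\frac12(\sum_iT_{\xi_i}^2-|\rho|^2)$ is
given by
$$\kD g(x)=Dg(x)+\sum_{\alpha\in\kR^+}
\frac{k_\alpha|\alpha|^2}{8\sinh^2\frac{(\alpha,x)}2}
\{g(r_\alpha x)-g(x)\},$$
where $Dg=\frac12\Delta g+(\nabla\log\delta^{1/2},\nabla g)$. It
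commutes with $W$. Therefore
\begin{equation}\label{eigen}
\kD(G_0\circ w)=-\tfrac12|\rho|^2\,G_0\circ w\quad(w\in W),\qquad
DF_0=-\tfrac12|\rho|^2F_0.
\end{equation}

We recall from \cite{S2} the facts that define the process. Let
$\kC(\ka)\supset C_c^\infty(\ka)$ be the Schwartz space of the measure
$d\mu=\delta\,dx$. The closure of $(\kD,\kC(\ka))$ generates a Feller
semigroup, with a kernel $p_t(x,y)$ relative to $\mu$ which is
continuous in $x$. The associated c\`adl\`ag process $(X_t,t\ge0)$ on
$\ka$ is the Heckman-Opdam process. We denote its law by $\pp_x$ and
the canonical filtration by $(\kF_t)$. The closure of $(D,\kC(\ka)^W)$
generates a Feller semigroup on $\cl$, so its martingale problem is
well posed \cite[Chapter 4, Theorem 4.1]{EK}.

\subsection{Equations in the chamber}\label{secsde}

We use the following existence and uniqueness result, see
\cite[Theorem 2.2]{CL} and \cite[Theorem 1 and Proposition 5]{L}. Let
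$\Phi(z)=\sum_{\beta\in\kR_0^+}\phi_\beta((\beta,z))$, where each
$\phi_\beta$ is convex and $C^1$ on $(0,\infty)$ and tends to $+\infty$
at $0$. For any $z\in\cl$ and any Brownian motion $B$, the equation
\begin{equation}\label{msde}
Z_t=z+B_t-\int_0^t\nabla\Phi(Z_s)\,ds
\end{equation}
has a unique continuous strong solution in $\cl$. The integral
converges absolutely, and the time spent on $\partial\ka_+$ has
Lebesgue measure zero.

For $\Phi=-\log\pi$ and $z=0$, the solution is the intrinsic Brownian
motion $(I_t,t\ge0)$, that is, the radial Dunkl process of parameter
$1$ \cite[Theorem 1]{Dem}. By uniqueness, $(I_{tT}/\sqrt T,t\ge0)$ has
the law of $I$ for all $T>0$. Since $I$ spends no time on the walls,
it follows that $I_1\in\ka_+$ a.s.

For $\Phi=-\log\delta^{1/2}$, It\^o's formula shows that the solution
solves the martingale problem of $(D,\kC(\ka)^W)$. The process
$(X_t^+,t\ge0)$ solves it too, because $\kD=D$ on invariant functions.
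Hence under $\pp_x$ this process has the law of the solution of
\eqref{msde} started at $x^+$. In particular it is continuous.

\section{An upper bound for $G_0$}\label{secest}

\begin{lem}\label{bound}
There is a constant $C$ such that, for all $x\in\ka$,
$$0<G_0(x)\le C\,\frac{e^{-(\rho,x^+)}\,\pi(x^++a)}{1+|x-x^+|}.$$
\end{lem}
\begin{pf}{lemma}
Write $Eg(y)=\frac d{dt}g(ty)|_{t=1}$. Let $\phi(s)=s/(1-e^{-s})$ and
$\phi(0)=1$, so that $\phi>0$ and $\phi(s)=s_++\phi(-|s|)$. The
equation $T_yG_0(y)=0$ reads
\begin{equation}\label{ray}
EG_0(y)=(\rho,y)G_0(y)+\sum_{\alpha\in\kR^+}
k_\alpha\phi((\alpha,y))\{G_0(r_\alpha y)-G_0(y)\},
\end{equation}
and it holds for all $y$ by continuity. Suppose that one of the
functions $g_w(t)=G_0(twx)$ vanishes, and let $t_0>0$ be the first time
at which this happens. On $[t_0/2,t_0]$, \eqref{ray} gives
$g_w'\ge-Kg_w$ for all $w$ and some $K$. Then all the $g_w(t_0)$ are
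positive, a contradiction. So $G_0>0$.

Let $\kappa=3\max k$ and $N=|\kR_0^+|$, and put
$$\Omega(y)=\prod_{\gamma\in\kR_0^+}\big(1+\kappa(\gamma,y)_+\big),
\qquad q_\alpha(y)=\frac{\Omega(r_\alpha y)}{\Omega(y)}.$$
Passing from $y$ to $r_\alpha y$ changes each $(\gamma,y)$ by
$O(|(\alpha,y)|)$. Hence, for some constant $C_1$,
\begin{equation}\label{q1}
q_\alpha(y)\le(1+C_1|(\alpha,y)|)^N.
\end{equation}
Moreover, if $\beta\in\kR_0^+$ and $(\beta,y)>0$, then
$q_\beta(y)\le1/(1+\kappa(\beta,y))$. Indeed, $r_\beta$ permutes the
roots $\gamma\in\kR_0^+$ that it keeps positive, so these contribute
equally to $\Omega(y)$ and $\Omega(r_\beta y)$. Any other $\gamma$
satisfies $(\gamma,\beta)>0$, whence $(\gamma,r_\beta y)\le(\gamma,y)$.
For $\gamma=\beta$ the factor drops to $1$. Since
$k_\beta+2k_{2\beta}\le\kappa$, we deduce that
\begin{equation}\label{q2}
\sum_{\alpha\in\kR^+}k_\alpha(\alpha,y)_+\,q_\alpha(y)
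\le\sum_{\beta\in\kR_0^+}
\frac{\kappa(\beta,y)_+}{1+\kappa(\beta,y)_+}=E\log\Omega(y).
\end{equation}

Now let $Q(y)=e^{(\rho,y^+)}G_0(y)/\Omega(y)$, and suppose that $y$
maximizes $Q$ on its $W$-orbit. Then
$G_0(r_\alpha y)/G_0(y)\le q_\alpha(y)$. Using \eqref{ray}, the
identity $(\rho,y+y^+)=\sum_{\alpha\in\kR^+}k_\alpha(\alpha,y)_+$, and
then \eqref{q2}, we get
\begin{align*}
E\log Q(y)&\le\sum_{\alpha\in\kR^+}k_\alpha
\big[(\alpha,y)_++\phi((\alpha,y))(q_\alpha(y)-1)\big]
-E\log\Omega(y)\\
&\le\sum_{\alpha\in\kR^+}k_\alpha\,\phi(-|(\alpha,y)|)\,(q_\alpha(y)-1).
\end{align*}
By \eqref{q1}, this is at most the $W$-invariant quantity
$$\sum_{\alpha\in\kR^+}k_\alpha|(\alpha,y)|\,\chi(|(\alpha,y)|),
\qquad\text{where}\quad\chi(s)=\frac{(1+C_1s)^N-1}{e^s-1}.$$
The function $m(t)=\max_w\log Q(twx)$ is Lipschitz on $[0,1]$, and
$m(0)=0$. For almost every $t$ we have just shown that
$m'(t)\le\sum_\alpha k_\alpha|(\alpha,x)|\,\chi(t|(\alpha,x)|)$. Thus
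$$\log Q(x)\le m(1)\le
\sum_{\alpha\in\kR^+}k_\alpha\int_0^\infty\chi(s)\,ds<\infty,$$
and $Q$ is bounded.

Finally, with $\rho_0=\frac12\sum_{\beta\in\kR_0^+}\beta$,
$$\frac{\Omega(x^+)}{\Omega(x)}
=\prod_{\beta\in\kR_0^+}\big(1+\kappa(\beta,x)_-\big)
\ge1+\kappa\sum_{\beta\in\kR_0^+}(\beta,x)_-
=1+\kappa(\rho_0,x^+-x).$$
As $\rho_0\in\ka_+$ and $x^+-x\in\kK$, the right side is at least a
positive constant times $1+|x-x^+|$. Also $\Omega(x^+)$ is at most a
constant times $\pi(x^++a)$. The lemma follows.
\end{pf}

\section{The $F_0$-process and its radial part}

The processes $e^{|\rho|^2t/2}G_0(w^{-1}X_t)$ are local martingales
under $\pp_x$. To see this, use \eqref{eigen} with a smooth radial
cutoff, and stop when the continuous process $|X|$ reaches a large
value. They are true martingales because $G_0$ is bounded, by Lemma
\ref{bound}. The $F_0$-process $(Y_t,t\ge0)$ started at $x$ is the
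Markov process whose law $\pp^0_x$ is given by
$$\pp^0_{x|\kF_t}=e^{|\rho|^2t/2}\,\frac{F_0(X_t)}{F_0(x)}\cdot
\pp_{x|\kF_t}.$$
We denote its radial part $Y_t^+$ by $Z_t$. By Section \ref{secsde} and
Girsanov's theorem,
\begin{equation}\label{sde}
Z_t=x^++B_t+\int_0^t(\rho+\eps+\nabla\log F_0)(Z_s)\,ds,
\end{equation}
where $B$ is a Brownian motion under $\pp^0_x$, and $Z$ spends no time
on the walls. The operator associated with \eqref{sde} is
$D^0=D+(\nabla\log F_0,\nabla)$.

The main tool is the function
$$f(z)=\log\frac{e^{-(\rho,z)}\,\pi(z+a)}{F_0(z)},\qquad z\in\cl.$$
It is smooth in a neighborhood of $\cl$. Averaging Lemma \ref{bound}
over $W$ shows that $\inf f>-\infty$.

\begin{lem}\label{energy}
Let
$J=\int_0^\infty\big(\frac12|\nabla f|^2+c|\eps|\big)(Z_s)\,ds$.
Then $\E^0_x[J]\le f(x^+)-\inf f$, and $\sup_{t\ge0}f(Z_t)<\infty$ a.s.
\end{lem}
\begin{pf}{lemma}
Put $g(z)=e^{-(\rho,z)}\pi(z+a)$. As $\pi$ is harmonic,
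$\frac12\Delta g+(\rho,\nabla g)+\frac12|\rho|^2g=0$. Hence, on
$\ka_+$,
$$\Big(D+\frac{|\rho|^2}2\Big)g=(\eps,\nabla g)
=-\big(\eps,\rho-\nabla\log\pi(\cdot+a)\big)\,g\le-c|\eps|\,g,$$
by \eqref{choice}. On the other hand, \eqref{eigen} gives
$D^0(g/F_0)=F_0^{-1}(D+\frac12|\rho|^2)g$. Since $g/F_0=e^f$, we obtain
$$D^0f+\tfrac12|\nabla f|^2=e^{-f}D^0e^f\le-c|\eps|.$$
By It\^o's formula,
$$f(Z_t)-\inf f+\int_0^t\big(\tfrac12|\nabla f|^2+c|\eps|\big)(Z_s)\,ds$$
is a nonnegative local supermartingale. It is therefore a
supermartingale with almost surely bounded paths, and both claims
follow.
\end{pf}

From now on, $I$ is the intrinsic Brownian motion started at $0$ and
driven by the Brownian motion $B$ of \eqref{sde}. For $T>0$ we set
$Y^T_t=Y_{tT}/\sqrt T$ and $Z^T_t=Z_{tT}/\sqrt T$.

\begin{prop}\label{radial}
For every $x\in\ka$, $\pp^0_x$-a.s., $|Z_t-I_t|=o(\sqrt t)$ as
$t\to\infty$. In particular $Z^T$ converges in law to $I$ in
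$C(\R^+,\cl)$.
\end{prop}
\begin{pf}{proposition}
The drift in \eqref{sde} equals $\nabla\log\pi(\cdot+a)+\eps-\nabla f$.
So $V_t=Z_t+a-I_t$ is absolutely continuous, and for almost every $t$,
$$V_t'=\nabla\log\pi(Z_t+a)-\nabla\log\pi(I_t)+(\eps-\nabla f)(Z_t).$$
The concavity of $\log\pi$ gives
$(V_t,V'_t)\le|V_t|\,|\eps-\nabla f|(Z_t)$. Thus
\begin{equation}\label{coupling}
|Z_t-I_t|\le|x|+2|a|+\int_0^t(|\eps|+|\nabla f|)(Z_s)\,ds.
\end{equation}
By Lemma \ref{energy}, $J<\infty$ a.s., so the integral of $|\eps|$ is
bounded. By the Cauchy-Schwarz inequality, for any fixed $r$,
$$\limsup_{t\to\infty}\frac1{\sqrt t}\int_0^t|\nabla f|(Z_s)\,ds
\le\Big(\int_r^\infty|\nabla f|^2(Z_s)\,ds\Big)^{1/2},$$
and the right side tends to $0$ as $r\to\infty$. This proves the first
claim. It implies that $Z^T_t-I_{tT}/\sqrt T\to0$ a.s., locally
uniformly in $t$, and the second claim follows from the scaling
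property of $I$.
\end{pf}

\section{The limiting chamber and the limit theorem}

For $w\in W$ and $y\in\ka$, let
$$u_w(y)=\frac{G_0(w^{-1}y)}{|W|\,F_0(y)}.$$
These numbers are positive, their sum over $w$ is $1$, and
$u_w(0)=1/|W|$. By the definition of $\pp^0_x$, each
$(u_w(Y_t),t\ge0)$ is a bounded martingale. Let $U_w$ be its limit.

\begin{prop}\label{chamber}
Under $\pp^0_x$ there is a random element $w_\infty$ of $W$ such that
a.s.
$$U_w=1_{(w_\infty=w)}\quad\text{for all }w,\qquad\text{and}\qquad
\sup_{t\ge0}|Y_t-w_\infty Z_t|<\infty.$$
In particular $\pp^0_x[w_\infty=w]=u_w(x)$.
\end{prop}
\begin{pf}{proposition}
Lemma \ref{bound}, applied at the point $w^{-1}Y_t$, gives
$$u_w(Y_t)\,|Y_t-wZ_t|\le Ce^{f(Z_t)}.$$
The right side is a.s. bounded in $t$, by Lemma \ref{energy}. So
$|Y_t-wZ_t|$ is a.s. bounded on the event $\{U_w>0\}$.

Let $v\ne w$. On $\{U_v>0,\,U_w>0\}$, the process $|vZ_t-wZ_t|$ is
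bounded, so $|vI_t-wI_t|/\sqrt t\to0$ by Proposition \ref{radial}. But
for every $t>0$ this ratio has the law of $|vI_1-wI_1|$, which is a.s.
positive because $I_1\in\ka_+$. The event therefore has probability
zero. Since $\sum_wU_w=1$, exactly one $U_w$ is nonzero, and it equals
$1$. Its index is $w_\infty$, and $\pp^0_x[w_\infty=w]=\E^0_x[U_w]=u_w(x)$.
\end{pf}

Together, Propositions \ref{radial} and \ref{chamber} give
$Y_t=w_\infty I_t+o(\sqrt t)$ almost surely. We can now prove the limit
theorem. As in \cite{S1}, $I^*$ denotes the process $\sigma I$ with
$\sigma$ uniform on $W$ and independent of $I$.

\begin{theo}\label{main}
Let $k>0$, and let $x_T\to x$ in $\ka$ as $T\to\infty$. Under
$\pp^0_{x_T}$, the process $(Y^T_t,t\ge0)$ converges in law in
$\D(\R^+,\ka)$ to $(\sigma I_t,t\ge0)$, where $\sigma\in W$ is
independent of $I$ and
$$\pp[\sigma=w]=\frac{G_0(w^{-1}x)}{|W|\,F_0(x)}.$$
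In particular, for any $y\in\ka$, the law of $Y^T$ under
$\pp^0_{y/\sqrt T}$ converges to that of $I^*$.
\end{theo}
\begin{pf}{theorem}
Assume first that $x_T=x$. By Proposition \ref{chamber},
$Y^T-w_\infty Z^T$ tends to $0$ uniformly, a.s. So it is enough to
show that $(w_\infty,Z^T)$ converges in law to $(\sigma,I)$.

Let $H$ be a bounded, uniformly continuous function on $C(\R^+,\cl)$,
and fix $s>0$. By the Markov property, and Proposition \ref{radial}
applied from the point $Y_s$,
$$\E^0_x\big[H(Z^T_{s/T+\cdot})\mid\kF_s\big]=\E^0_{Y_s}[H(Z^T)]
\xrightarrow[T\to\infty]{}\E[H(I)].$$
Since $Z^T$ converges in law in $C(\R^+,\cl)$, the difference
$H(Z^T_{s/T+\cdot})-H(Z^T)$ tends to $0$ in probability. Consequently
$$\E^0_x\big[u_w(Y_s)H(Z^T)\big]\xrightarrow[T\to\infty]{}
\E^0_x[u_w(Y_s)]\,\E[H(I)]=u_w(x)\,\E[H(I)].$$
As $s\to\infty$, $u_w(Y_s)$ tends to $1_{(w_\infty=w)}$ in $L^1$.
Since $H$ is bounded, we may replace the first by the second in the
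last limit. This is the required convergence.

Now let $x_T\to x$. Under $\pp^0_x$, the variable $Y_1$ has the density
$e^{|\rho|^2/2}p_1(x,\cdot)F_0/F_0(x)$ with respect to $\mu$, and this
density is continuous in $x$. By Scheff\'e's lemma and the Markov
property, the law of $(Y_{t\vee1},t\ge0)$ under $\pp^0_{x_T}$ converges
in total variation to its law under $\pp^0_x$. Replacing $Y_t$ by
$Y_{t\vee1}$ changes $Y^T$ by at most $2\sup_{t\le1}|Y_t|/\sqrt T$. By
\eqref{coupling}, under $\pp^0_{x_T}$,
$$\sup_{t\le1}|Y_t|\le\sup_{t\le1}|I_t|+|x_T|+2|a|+J/c+\sqrt{2J},$$
and the right side is tight by Lemma \ref{energy}. So this change is
negligible, and the limit is the same as under $\pp^0_x$. The last
assertion is the case $x=0$.
\end{pf}

\begin{rem}\label{remark}
\emph{For a fixed starting point $x\ne0$, the limit cannot in general
be $I^*$. Take $\ka=\R$, $\kR=\{\pm2\}$ and $k=1$. The function
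$F(x)=x/\sinh x$ is even and satisfies $F''+2\coth x\,F'+F=0$. It
follows that $F-F'$ is annihilated by the Cherednik operator, so
$G_0=F-F'$ and $F_0=F$. The limiting chamber is then the positive one
with probability
$$\frac12\Big(1+\coth x-\frac1x\Big).$$
This equals $1/2$ only at $x=0$, and tends to $1$ as $x\to+\infty$.}
\end{rem}

\noindent Where an arXiv number is given, statements and their
numbering refer to the arXiv version.

\end{document}
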